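\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{A structure theorem for knotless graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is knotless if it embeds in $\R^3$ with every cycle unknotted. We show that there is a constant $c$ such that every knotless graph is a subgraph of a clique sum of projective planar graphs and $c$-apex graphs. Every projective planar graph is knotless, and we prove the converse for $4$-connected graphs that have a projective planar minor of large face-width. We also show that the perfect matchings of a knotless graph can be counted in polynomial time. We construct prime maximal knotless graphs of arbitrarily large apex number, and infinitely many $6$-regular maximal knotless graphs, answering a question of Eakins, Fleming, and Mattman.
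\end{abstract}

\maketitle

\section{Introduction}

A graph is {\em $k$-apex} if deleting at most $k$ vertices leaves a planar graph, and {\em projective planar} if it embeds in $\RP$. A minor closed class can often be described by gluing such graphs together along cliques. The model is Wagner's theorem \cite{W} that the graphs with no $K_5$ minor are built in this way from planar graphs and one graph of order eight.

Embeddings in space give minor closed classes whose structure is harder to see. The linklessly embeddable graphs are characterized by seven excluded minors \cite{RST}. A graph is {\em knotless}, or {\em nIK}, if it has an embedding in $\R^3$ with no knotted cycle, and {\em intrinsically knotted (IK)} otherwise. The graph $K_7$ is IK \cite{CG} and $2$-apex graphs are nIK \cite{BBFFHL,OT}, but no characterization is known, and the current list of obstructions has $3028$ members \cite{MP}. Eakins, Fleming, and Mattman \cite{EFM} approached the class through its edge maximal members, the {\em maxnik} graphs. They found infinitely many that are {\em prime} (not a clique sum), all but two of which are $2$-apex, and asked whether a maxnik graph that is not complete can be regular.

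Structural information about knotless graphs has mostly come from the absence of a $K_7$ minor. For example, large $7$-connected graphs with no $K_7$ minor are $2$-apex \cite{K7}. Without a connectivity assumption there is the theorem of Robertson and Seymour \cite{RS16}, which decomposes such graphs into pieces that lie on surfaces, up to apex vertices and vortices. Thilikos and Wiederrecht \cite{TW1,TW2} determined which minors must be excluded to remove the vortices, or to restrict the surfaces.

Our main result, Theorem~\ref{thm:main}, is that {\em every knotless graph is a subgraph of a clique sum of projective planar graphs and $c$-apex graphs}, for an absolute constant $c$. So no vortices occur, the only surfaces are the sphere and $\RP$, and the projective pieces carry no apex vertices at all. Since every projective planar graph turns out to be knotless, the projective pieces cannot be avoided. The decomposition is a necessary condition only. We do not estimate $c$, and we do not determine the obstruction set.

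In Section~\ref{sec:surf}, we observe that projective planar graphs are nIK and prove two results in the other direction. One crossing added to $\RP$ can force a knot, and so can thirteen crossings along a single face of a planar graph. In Section~\ref{sec:mesh}, we show how to turn an edge added to a fine mesh into a crossing in a prescribed drawing.

Section~\ref{sec:maxnik} combines these to give an exact characterization in the projective case. A $4$-connected graph with a projective planar minor of large face-width is nIK if and only if it is projective planar, and maxnik if and only if it triangulates $\RP$. The same method produces infinitely many $6$-regular maxnik graphs. In Section~\ref{sec:sums}, we prove the structure theorem and note a consequence for counting perfect matchings.

\section{Graphs on and near a surface}
\label{sec:surf}

Graphs are finite and simple, except for the multigraph $D_4$ below. We have not found the following observation in the literature.

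\begin{thm}
\label{thm:proj}
Every projective planar graph is nIK.
\end{thm}

\begin{proof}
Remove a small disk from a face, so that the graph lies in the interior of a M\"obius band. Place the band in $\R^3$ with a round core and one half twist. A simple closed curve in a M\"obius band bounds a disk, or is isotopic to the core, or is isotopic to the boundary. The core is unknotted, and the boundary is the $(2,1)$ torus knot, which is also trivial.
\end{proof}

To find knots we use linking numbers. These, and sums of cycles, are always taken mod $2$. Conway and Gordon \cite{CG} showed that, in any embedding of $K_6$, the linking numbers of the ten pairs of disjoint triangles have odd sum. Let $D_4$ be the $4$-cycle with every edge doubled. An embedding of $D_4$ is {\em double linked} if both pairs of opposite $2$-cycles have odd linking number. Such an embedding contains a non-trivial knot \cite{F,TY}. Hence so does any spatial graph that has a double linked $D_4$ as a minor.

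An {\em ear} of a cycle is a path that meets the cycle in exactly its two ends.

\begin{lem}
\label{lem:ears}
Let $A$ and $C$ be disjoint cycles of a spatial graph with odd linking number. For $i=1,2$, let $P_i$ be an ear of $A$, let $Q_i$ be an ear of $C$ disjoint from $P_i$, and let $M_i$ be a path from the interior of $P_i$ to the interior of $Q_i$, otherwise disjoint from both. Suppose the two trees $P_i\cup M_i\cup Q_i$ are disjoint and meet $A\cup C$ only at the ends of the ears. If the ends of $P_1,P_2$ alternate on $A$ and the ends of $Q_1,Q_2$ alternate on $C$, then there is a double linked $D_4$ minor.
\end{lem}

\begin{proof}
The cycle $A$ is the sum of two cycles through $P_i$, and $C$ is the sum of two cycles through $Q_i$. By bilinearity, among these are cycles $A_i\supset P_i$ and $C_i\supset Q_i$ with $\lk(A_1,C_2)$ and $\lk(A_2,C_1)$ odd. As the ends alternate, $A_1\cap A_2$ and $C_1\cap C_2$ are paths. Contracting these two paths, $M_1$, and $M_2$ turns $A_1,A_2,C_2,C_1$, in this order, into the $2$-cycles of a subdivided double linked $D_4$.
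\end{proof}

\begin{thm}
\label{thm:F}
There is a graph $F$ in $\RP$, with a face bounded by a cycle through vertices $t_1,t_2,t_3,t_4$, such that every spatial embedding of $F^\times=F+t_1t_3+t_2t_4$ has a double linked $D_4$ minor. In particular, $F^\times$ is IK.
\end{thm}

\begin{proof}
Start with the triangulation of $\RP$ by $K_6$. Inside one face, draw a closed square $Q$ with corners $t_1,\dots,t_4$. Its diagonals will be the two added edges.

Each pair of disjoint triangles of $K_6$ consists of a face boundary $A$ and a one-sided cycle $C$. The open disk $\RP\setminus C$ contains $A$ and $Q$. In this disk, draw an ear of $A$ that meets $Q$ exactly in the diagonal $t_1t_3$. This writes $A$ as the sum of two cycles through $t_1t_3$.

Let $A^*$ be either of these cycles. It bounds a disk that contains just one of $t_2,t_4$, and the region between $A^*$ and $C$ is an annulus. Away from $Q$, draw two short ears of $A^*$ with alternating ends, one on each side. Do the same on the two sides of a short arc of $C$. Both ears of $C$ lie in the annulus. Join the outer ear of $A^*$ to one of them by an arc in the annulus that misses $Q$. This arc does not separate the annulus. So we can join the inner ear of $A^*$ to the other ear of $C$ by a second arc, disjoint from the first, that meets $Q$ exactly in $t_2t_4$ and crosses $A^*$ only there.

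Do this for all twenty cycles $A^*$, using piecewise linear curves. Let $F$ consist of $K_6$, $\partial Q$, and all of these curves, with the interior of $Q$ removed and a vertex wherever curves cross or branch. Subdivide edges to make $F$ simple.

In a spatial embedding of $F^\times$, some $\lk(A,C)$ is odd, and hence so is some $\lk(A^*,C)$. The two diagonals are disjoint edges of $F^\times$, so Lemma~\ref{lem:ears} applies to $A^*$ and $C$.
\end{proof}

The {\em shallow vortex grid} $\mathcal S_k$ of \cite{TW1} is formed from the Cartesian product of a $4k$-cycle and a path of order $k$. Divide one boundary cycle into $k$ groups $a,b,c,d$ of consecutive vertices, and add the edges $ac$ and $bd$ in each group. A drawing in a disk can be traced on a fine grid. So any graph made from a graph in a disk by attaching such crosses along the boundary is a minor of some $\mathcal S_k$.

\begin{thm}
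\label{thm:vortex}
For $k$ sufficiently large, $\mathcal S_k$ is IK.
\end{thm}

\begin{proof}
A {\em unit} is the graph on $x,\ell,y,y',r,x'$ consisting of a $K_4$ on $x,y,y',x'$ and the triangles $x\ell y$ and $y'rx'$. Call $xy$ and $x'y'$ its left and right {\em rungs}. The other four edges of the $K_4$ form a cycle, the {\em square} of the unit. Place thirteen units one after another around a circle, each with its vertices in the order listed. Draw all chords between vertices of different units, and put a vertex wherever chords cross. Call this graph $V$. Chords with distinct ends that do not cross are disjoint paths of $V$.

We first check that $V$ is a minor of some $\mathcal S_k$. Take a disk with thirteen crosses $ac,bd$ attached. At each one set $x=a$, $y'=c$, and $x'=d$. Inside the disk, draw a vertex $y$, the edges $ab,cd,ya,yb,yc$, and the two triangles. The path $x\ell yy'rx'$ faces the rest of the disk, where we draw the chords. Contracting $bd$ produces a unit.

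Now suppose $V$ has a knotless embedding. Say two units are {\em linked} if a cycle in one has odd linking number with a cycle in the other. Given cycles in four units, we can join the last vertex of each to the first vertex of the next by a chord, which gives a $D_4$ minor. So two linked pairs never alternate around the circle. The graph of linked pairs is therefore outerplanar, hence $3$-colorable, and there are five pairwise unlinked units. Call them $U_1,\dots,U_5$ in circular order, with indices mod $5$, and let $S_i$ be the square of $U_i$.

We join $U_i$ to $U_{i+1}$ by a pair of disjoint paths, called a {\em ladder}. There are three options: use the chords $x_i'x_{i+1}$ and $y_i'y_{i+1}$, or replace one of them by the path with the same ends that runs along the chord $r_i\ell_{i+1}$. A ladder and the two rungs at its ends form a cycle $\Phi_i$. The three options for $\Phi_i$ add up to the sum of the triangles $y_i'r_ix_i'$ and $x_{i+1}\ell_{i+1}y_{i+1}$. So, given $j\ne i,i+1$, their three linking numbers with $S_j$ have even sum, and at least one is even. Choose the ladders so that
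\begin{equation}
\label{eq:even}
\lk(\Phi_1,S_3)=\lk(\Phi_2,S_1)=0,\qquad \lk(\Phi_i,S_2)=0\quad(i=3,4,5).
\end{equation}

A {\em ring} is the union of the five ladders and a perfect matching from each square. It has one or two components, and changing one matching changes this number. Call a ring {\em odd} if it has two components with odd linking number.

Fix matchings in $S_4$ and $S_5$. We claim that they extend to an odd ring. Together with the last three ladders, they give two disjoint paths from $U_3$ to $U_1$. Adding the rungs at the two ends gives a cycle $\Psi$. It differs from $\Phi_3+\Phi_4+\Phi_5$ by cycles in $U_4$ and $U_5$, so $\lk(\Psi,S_2)=0$. Contract these two paths and the four paths of the first two ladders. The squares and right rungs of $U_1,U_2,U_3$ then form a $K_6$.

Four of the ten pairs of disjoint triangles are rings. In the other six, each triangle contains a rung. Consider the two pairs that use the right rungs of $U_3$ and $U_2$. In both, the first triangle is $\Psi$ plus a cycle of $U_1$, and the second lies in $U_2$. The two triangles in $U_2$ add up to $S_2$, so these two pairs contribute $\lk(\Psi,S_2)=0$. In the same way, the remaining four contribute $\lk(\Phi_1,S_3)+\lk(\Phi_2,S_1)$, which vanishes by \eqref{eq:even}. As the total is odd, one of the rings is odd. This proves the claim.

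There are four ways to fix the two matchings, so there are at least four odd rings. Any two differ in two or four units. Three binary words of length five have pairwise distances adding up to at most ten, so some two odd rings differ in exactly two units. Deleting the matchings in those units leaves four disjoint paths. Contracting these paths turns the two rings into a double linked $D_4$, a contradiction.
\end{proof}

\section{Adding edges to a fine mesh}
\label{sec:mesh}

We will build minors using the following observation, familiar from the theory of region intersection graphs \cite{L}.

\begin{lem}
\label{lem:regions}
Assign to each vertex and each edge $z$ of a graph $H$ a connected set $B_z$ of vertices of $G$. Suppose $B_v\cup B_e$ is connected when $v$ is an end of $e$, and all other pairs of these sets are disjoint. Then $H$ is a minor of the subgraph induced on $\bigcup B_z$, with each $B_v$ contracted into $v$.
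\end{lem}

\begin{proof}
For each edge $e=uv$, take a shortest path from $B_u$ to $B_v$ with interior in $B_e$.
\end{proof}

A graph is {\em almost $4$-connected} if it is $3$-connected, has at least five vertices, and has no separation of order three with two or more vertices strictly on each side. The {\em face-width} of a graph in a surface other than the sphere is the least number of points in which a non-contractible closed curve meets the graph.

Let $T_m$ be the triangulation of the sphere obtained by dividing each face of the octahedron into $m^2$ triangles in the usual way. Let $\Pi_m$ be obtained in the same way from the triangulation of $\RP$ by $K_6$, and let $W_m$ be its dual, a cubic graph. We only use large $m$. The diameters of the faces tend to zero, so the face-widths of $\Pi_m$ and $W_m$ tend to infinity. Every $3$-cycle of $T_m$ or $\Pi_m$ bounds a face. It follows that $T_m$ and $\Pi_m$ are $4$-connected and contain no $K_4$, while $W_m$ is almost $4$-connected and triangle-free. In all three graphs, face boundaries are induced cycles, and two of them meet in at most a vertex or an edge.

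Write $\Gamma_m$ for either $T_m$ or $W_m$, and $\Sigma$ for its surface. For compact $K\subset\Sigma$, let $\Gamma_m(K)$ be the union of the boundaries of the closed faces that meet $K$. This graph is connected if $K$ is, and disjoint compact sets give disjoint graphs once $m$ is large.

Suppose $H$ is embedded in $\Sigma$. Choose a small closed disk $K_v$ around each vertex $v$. In the interior of each edge $e$, choose a compact arc $K_e$ that meets the disks at both ends. For large $m$, the vertex sets $B_z$ of the graphs $\Gamma_m(K_z)$ satisfy Lemma~\ref{lem:regions}. We call this {\em tracing} $H$.

An {\em extension} of $T_m$ is formed by joining two non-adjacent vertices. An {\em extension} of $W_m$ is formed by adding one of the following, where the ends of new edges may be vertices of $W_m$ or may subdivide its edges.
\begin{itemize}
\item A {\em jump}: an edge whose ends do not lie on a common face.
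\item A {\em free cross}: two edges whose four distinct ends alternate around a face, such that no edge of $W_m$ contains both ends of a new edge, and no two adjacent edges of $W_m$ contain all four ends.
\end{itemize}
The ends of the new edges are the {\em feet} of the extension. A {\em neighbor} of a vertex set $A$ is a vertex outside $A$ that is adjacent to a vertex of $A$.

\begin{lem}
\label{lem:pieces}
Let $A$ be a set of vertices in an extension of $\Gamma_m$ that omits at least five vertices of $\Gamma_m$. If the set $X$ of neighbors of $A$ has $|X|\le 3$, then the edges meeting $A$ can be drawn without crossings in a disk with $X$ on its boundary.
\end{lem}

\begin{proof}
As $T_m$ is $4$-connected, in that case $A$ is empty. So consider $W_m$, with $A$ non-empty. By almost $4$-connectivity, $A$ contains at most one vertex of $W_m$. Recall that $W_m$ is triangle-free. If $A$ contains a vertex $v$ of $W_m$, then the old edges meeting $A$ form a subdivided $K_{1,3}$ with center $v$ and leaves $X$. Otherwise they form a path with ends in $X$. This path either lies in one edge of $W_m$, or lies in two adjacent edges and contains all of $X$. In each case, these edges and any one new edge can be drawn as required.

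It remains to see that the two edges of a free cross cannot both meet $A$. If they do, all four feet lie in $A\cup X$. Then either three feet lie on one edge of $W_m$, or all four lie on the edges at one vertex $v$. In the second case the face of the cross contains $v$, so the feet lie on two adjacent edges. Both cases contradict the definition of a free cross.
\end{proof}

We also need the two paths theorem, in Thomassen's form \cite{T}. Let $t_1,\dots,t_4$ be distinct vertices of a graph $J$, and suppose there are no disjoint paths from $t_1$ to $t_3$ and from $t_2$ to $t_4$. Then there are a plane graph $J_0$ with outer cycle $t_1t_2t_3t_4$ and triangular inner faces, and disjoint sets $A_f\subset V(J)$ indexed by the inner faces, such that $J\setminus\bigcup A_f$ is a spanning subgraph of $J_0$ and every neighbor of $A_f$ is a vertex of $f$.

\begin{lem}
\label{lem:plant}
Let $H$ be embedded in $\Sigma$ with a face $\Delta$ that is an open disk bounded by a cycle through $t_1,\dots,t_4$. For infinitely many $m$, let $G_m$ be an extension of $\Gamma_m$, and suppose the feet converge to points of $\Delta$. Then for large $m$, the graph $H+t_1t_3+t_2t_4$ is a minor of $G_m$, with $\Gamma_m(\{v\})$ contracted into $v$ for each $v\in V(H)$.
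\end{lem}

\begin{proof}
In $\Delta$, choose disjoint nested circles $\kappa_1,\dots,\kappa_4$ around the limit points, with $\kappa_1$ innermost. Let $\Delta_j$ be the closed disk in $\Delta$ bounded by $\kappa_j$. Choose disjoint arcs $\rho_i$ through $\Delta$ from $\kappa_1$ to $t_i$. Trace $H$, using disks $K_v$ that miss $\Delta_4$ and miss $\rho_i$ unless $v=t_i$. Let $m$ be large, and let $N$ be $\Gamma_m(\Delta_1)$ together with the new edges.

We first show that $N$ is not planar. Let $C$ be a face boundary of $\Gamma_m$ containing a foot. The faces touching $C$ lie in $\Delta_1$, and their boundaries connect all neighbors of $C$ without using a vertex of $C$. So $C$ is an induced non-separating cycle of $\Gamma_m(\Delta_1)$, and it bounds a face in every planar embedding of that graph. Thus the faces at each foot are the same in every planar embedding. A single new edge has no face that contains both of its ends. The two edges of a free cross must both be drawn in the face of the cross, where their ends alternate. Hence $N$ is not planar.

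Form $J$ from $G_m$ by contracting each $B_{t_i}$ to a vertex $t_i$ and deleting the remaining vertices of $\bigcup B_z$. It is enough to find disjoint paths in $J$ from $t_1$ to $t_3$ and from $t_2$ to $t_4$. Suppose there are none, and take $J_0$ and the sets $A_f$ as above.

The four graphs $\Gamma_m(\kappa_j)$ are disjoint, as are the images in $J$ of the four graphs $\Gamma_m(\rho_i)$. Given $f$, some graph of each kind misses the three vertices of $f$. The union of these two is connected and contains some $t_i$, so it also misses $A_f$. Let $A_f'$ be the union of the components of $A_f$ that meet $N$. These components cannot cross the chosen $\Gamma_m(\kappa_j)$, so $A_f'$ lies inside $\Delta_4$. It therefore has the same neighbors in $G_m$ as in $J$. By Lemma~\ref{lem:pieces}, the edges meeting $A_f'$ can be drawn in the face $f$ of $J_0$. Doing so for every $f$ gives a planar graph containing $N$, a contradiction.
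\end{proof}

\section{Projective planar and regular maxnik graphs}
\label{sec:maxnik}

We use the following case of the extension theorem of Norin and Thomas \cite[Sections 4 and 5]{NT}: {\em if an almost $4$-connected graph contains a subdivision of $W_m$ and is not projective planar, then it contains a subdivision of an extension of $W_m$.} In their terms, the disk system consists of the face boundaries of $W_m$. Their theorem has one further outcome, a non-local triad. This cannot occur here, since any three pairwise intersecting faces of $W_m$ share a vertex.

\begin{thm}
\label{thm:exact}
There is a constant $r$ with the following property. Let $G$ be almost $4$-connected, with a minor that embeds in $\RP$ with face-width at least $r$. Then $G$ is nIK if and only if it is projective planar.
\end{thm}

\begin{proof}
We claim that, for large $m$, every extension of $W_m$ has the graph $F^\times$ of Theorem~\ref{thm:F} as a minor. If not, take counterexamples for infinitely many $m$. Passing to a subsequence, we may assume that the feet converge. A homeomorphism of $\RP$ moves $F$ so that the finitely many limit points lie in its distinguished face. Lemma~\ref{lem:plant} then gives a contradiction. Fix such an $m$ and put $W=W_m$.

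Robertson and Seymour \cite{RS7} proved that any fixed graph embedded in a closed surface other than the sphere is a surface minor of every graph of sufficiently large face-width in that surface. Choose $r\ge5$ so that face-width $r$ in $\RP$ forces a $W$ minor. As $W$ is cubic, $G$ contains a subdivision of $W$. If $G$ is not projective planar, it contains a subdivision of an extension of $W$, so it has an $F^\times$ minor and is IK. The converse is Theorem~\ref{thm:proj}.
\end{proof}

\begin{rem}
Foisy asked whether a graph is nIK whenever it has an embedding with no double linked $D_4$ minor, see \cite{MP}. The proof shows that the answer is yes for the graphs of Theorem~\ref{thm:exact}.
\end{rem}

\begin{cor}
\label{cor:tri}
Let $G$ be $4$-connected, with a minor that embeds in $\RP$ with face-width at least $r$. Then $G$ is maxnik if and only if it triangulates $\RP$. For every $k$, there are prime maxnik graphs with $|E|=3|V|-3$ and maximum degree six that are not $k$-apex.
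\end{cor}

\begin{proof}
Deleting a vertex lowers face-width by at most one, and a planar graph in $\RP$ has face-width at most two \cite[Chapter 5]{MT}. So a graph of face-width at least $k+3$ in $\RP$ is not $k$-apex.

If $G$ triangulates $\RP$, then it is nIK. Any $G+e$ has too many edges to be projective planar, and is IK by Theorem~\ref{thm:exact}. Conversely, suppose $G$ is maxnik. By Theorem~\ref{thm:exact}, it embeds in $\RP$. As $r\ge5$, it is not $2$-apex, so the embedding has face-width at least three. The faces are then bounded by induced cycles \cite[Chapter 5]{MT}. By Theorem~\ref{thm:proj}, we could add an edge across any face that is not a triangle, so $G$ is a triangulation.

For the last statement, take $\Pi_m$ with $m$ large. It is prime because it is $4$-connected and contains no $K_4$.
\end{proof}

We now answer the question of \cite{EFM} on regular graphs. All vertices of $T_m$ have degree six, except for the six corners of the octahedron, which have degree four. Label the corners $a_1,a_2,a_3,b_1,b_2,b_3$. Let $R_m$ be $T_m$ together with the triangles $a_1a_2a_3$ and $b_1b_2b_3$. This is a $6$-regular graph of order $4m^2+2$. Planar graphs with one added triangle appear as an exceptional case in the study of $K_6$ minors in \cite{KNTW}.

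\begin{thm}
\label{thm:reg}
For $m$ sufficiently large, $R_m$ is maxnik.
\end{thm}

\begin{proof}
Applying $\nabla Y$ moves to the two added triangles gives a $2$-apex graph. As $\nabla Y$ moves preserve intrinsic knotting (see \cite{MP}), $R_m$ is nIK. We will show that adding any edge creates a $K_7$ minor.

Define a plane graph $L$ as follows. Start with a wheel with hub $z$ and rim $t_1t_2t_3t_4$. Insert vertices $\alpha$ in the face $zt_1t_2$ and $\beta$ in the face $zt_3t_4$. Then insert $\beta'$ in $\alpha t_1t_2$ and $\alpha'$ in $\beta t_3t_4$. Each inserted vertex is joined to the three vertices of its face. Adding the edges $t_1t_3$, $t_2t_4$, $\alpha\alpha'$, and $\beta\beta'$ to $L$, and contracting the last two, gives $K_7$.

Suppose that for infinitely many $m$ there is a non-edge $x_my_m$ such that $R_m+x_my_m$ has no $K_7$ minor. We may assume that $x_m\to x$ and $y_m\to y$ in the sphere.

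First suppose each added triangle has two corners outside $\{x,y\}$, say $a_1,a_2$ and $b_1,b_2$. Embed $L$ with $\alpha,\alpha',\beta,\beta'$ at these four points and with $x,y$ in the face $t_1t_2t_3t_4$. Lemma~\ref{lem:plant} gives an $L+t_1t_3+t_2t_4$ minor of $T_m+x_my_m$. The edges $a_1a_2$ and $b_1b_2$ supply $\alpha\alpha'$ and $\beta\beta'$, so there is a $K_7$ minor.

Otherwise, we may assume $x=a_1$ and $y=a_2$. Since $a_1a_2$ is an edge of $R_m$, by symmetry we may also assume $x_m\ne a_1$. Embed the planar graph $L+t_2t_4$ with $a_1$ in the interior of the edge $e=\alpha t_1$, and with $\alpha',t_3,\beta,\beta'$ at $a_3,a_2,b_1,b_2$. Obtain a second embedding by applying a homeomorphism that exchanges $a_2$ and $a_3$ and is the identity near $e\cup\{b_1,b_2\}$. Trace both embeddings with the same sets $K_\alpha$, $K_{t_1}$, and $K_e$, enlarging $K_e$ by a small disk around $a_1$. For large $m$, the set $B_e$ contains $a_1$ and $x_m$.

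Consider $T_m(K_\alpha\cup K_e\cup K_{t_1})$ with $B_\alpha$ and $B_{t_1}$ each contracted to a vertex. We check that no single vertex separates $\{a_1,x_m\}$ from the two contracted vertices. The triangles meeting $K_e$ are connected to one another through shared edges, so $T_m(K_e)$ is $2$-connected. This rules out an uncontracted vertex. Following $e$ from $a_1$, we reach either contracted vertex while avoiding the other, which rules out those two. By Menger's theorem, there are two disjoint paths from $\{a_1,x_m\}$, one to $B_\alpha$ and one to $B_{t_1}$. Add them to these sets. Lemma~\ref{lem:regions} still applies.

If now $a_1\in B_\alpha$, use the first embedding, where $a_1a_3$ supplies $\alpha\alpha'$ and $x_my_m$ supplies $t_1t_3$. If $a_1\in B_{t_1}$, use the second, where these roles are reversed. In both, $b_1b_2$ supplies $\beta\beta'$. Again there is a $K_7$ minor, a contradiction.
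\end{proof}

\section{Knotless graphs as clique sums}
\label{sec:sums}

In a tree decomposition of a graph $G$, an {\em adhesion set} is the intersection of two adjacent bags. The {\em torso} at a node is the subgraph induced by its bag, with each adhesion set at that node made into a clique. The graph $G$ is a subgraph of the clique sum of the torsos. We use two decomposition theorems.

\begin{itemize}
\item (Grohe \cite{G}) Every graph $G$ has a tree decomposition with adhesion sets of size at most three, in which each torso is a minor of $G$ and either is almost $4$-connected or has at most four vertices.
\item (Thilikos and Wiederrecht \cite{TW1}) For each $k$ there is a $g$ such that every graph with no $\mathcal S_k$ minor has a tree decomposition in which each torso has Euler genus at most $g$ after deleting at most $g$ vertices.
\end{itemize}

The torsos in the second theorem need not be minors of the graph, so they need not be nIK. The next lemma works around this.

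\begin{lem}
\label{lem:apex}
Let $H_0$ be a projective planar graph. There is a $c$ such that every nIK graph with no $H_0$ minor has a tree decomposition whose torsos are $c$-apex.
\end{lem}

\begin{proof}
Let $G$ be such a graph. By Theorem~\ref{thm:vortex}, it has a decomposition as in the theorem of Thilikos and Wiederrecht, with $g$ an absolute constant. Root the tree. For a node $s$ other than the root, let $C_s$ be the set of vertices that occur only at $s$ and its descendants. We may assume that $C_s$ is connected, and that its neighbors are exactly the adhesion set between $s$ and its parent. To arrange this, work down from the root, replacing the subtree at $s$ by one copy for each component of $C_s$, restricted to that component and its neighbors. Each new torso is a subgraph of an old one.

Fix a node. From its torso, delete the at most $g$ exceptional vertices and the adhesion set shared with the parent, and call the result $T$. That adhesion set is a clique of the torso, so its size is bounded in terms of $g$. It is enough to make $T$ planar by deleting a bounded number of vertices.

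Let $\Sigma$ be a closed surface of Euler genus between $1$ and $g$. We claim that there is a $w=w(g,H_0)$ such that no induced subgraph $T'$ of $T$ embeds in $\Sigma$ with face-width $w$ or more. Let $H=K_7$ if $\Sigma$ is orientable, and $H=H_0$ otherwise. Then $H$ embeds in $\Sigma$ and is not a minor of $G$. Triangulate $\Sigma$ with a subdivision of $H$ as a subcomplex, and let $H^*$ be the barycentric subdivision. It has an induced subgraph that is a subdivision of $H$ in which every edge is subdivided.

For $w$ large, $H^*$ is a surface minor of $T'$ by \cite{RS7}. Every face of $H^*$ is a triangle, so no edge of $T'$ joins the branch sets of two non-adjacent vertices of $H^*$. We obtain sets $B_z\subset V(T)$ for $H$ as in Lemma~\ref{lem:regions}, where the pairs required to be disjoint are also non-adjacent in $T$.

Enlarge each $B_z$ by all sets $C_s$ that have a neighbor in $B_z$, where $s$ runs over the children of our node. An edge of $T$ that is not in $G$ joins two neighbors of some such $C_s$. So the enlarged sets, and their unions for incident pairs, are connected in $G$. Any two neighbors of $C_s$ in $T$ are adjacent in $T$, so sets that were disjoint and non-adjacent remain disjoint. By Lemma~\ref{lem:regions}, $H$ is a minor of $G$. This contradiction proves the claim.

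Now embed $T$ in a surface of Euler genus at most $g$. As long as some component of the surface is not a sphere, the claim gives a non-contractible simple closed curve that meets the graph only in fewer than $w$ vertices. Delete these vertices, cut along the curve, and cap the holes. Each step lowers the sum of $2h-1$ over the components of Euler genus $h\ge1$. After at most $2g$ steps, the remaining graph is planar.
\end{proof}

\begin{thm}
\label{thm:main}
There is a constant $c$ such that every nIK graph is a subgraph of a clique sum of projective planar graphs and $c$-apex graphs. The projective planar summands are attached along cliques of order at most three.
\end{thm}

\begin{proof}
Fix a graph $H_0$ of face-width at least $r$ in $\RP$, with $r$ as in Theorem~\ref{thm:exact}, and take $c$ from Lemma~\ref{lem:apex}. Let $G$ be nIK, and let $G'$ be a torso of Grohe's decomposition. As a minor of $G$, it is nIK. If $G'$ has an $H_0$ minor, then it is almost $4$-connected, and so it is projective planar by Theorem~\ref{thm:exact}. Otherwise, by Lemma~\ref{lem:apex}, $G'$ has a tree decomposition with $c$-apex torsos. Every clique of $G'$ lies in a single bag of that decomposition, so these decompositions can be joined along the adhesion sets of Grohe's decomposition.
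\end{proof}

\begin{rem}
For no $c$ is every projective planar graph a subgraph of a clique sum of $c$-apex graphs \cite{TW2}. By Theorem~\ref{thm:proj}, the projective planar summands in Theorem~\ref{thm:main} are therefore necessary. Taken together, the two theorems say that the knotless graphs and the projective planar graphs agree up to clique sums and a bounded number of apex vertices.
\end{rem}

Thilikos and Wiederrecht \cite{TW1} also showed that, for each $k$, the perfect matchings of a graph with no $\mathcal S_k$ minor can be counted in polynomial time. Theorem~\ref{thm:vortex} has the following immediate consequence.

\begin{cor}
The perfect matchings of a nIK graph can be counted in polynomial time.
\end{cor}

A projective planar graph has a vertex of degree at most five, so the first kind of summand plays no role for $6$-connected graphs. We do not know whether the clique sums are still needed in that case.

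\begin{que}
Is there a constant $c$ such that every $6$-connected nIK graph is $c$-apex?
\end{que}

\end{document}
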